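\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\title{Exact confinement and kinetic equilibrium without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a tube around any closed analytic curve other than a circle, we construct a bounded analytic magnetic field with no continuous symmetry that confines exact charged-particle orbits for all time. In a periodic cylinder, we construct explicit smooth Vlasov--Maxwell equilibria with nested flux surfaces, arbitrarily small gyroradius and no continuous symmetry.
\end{abstract}

\maketitle

\section{Introduction}

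The problem of containing a plasma without symmetry was raised by Grad \cite{G}. He doubted that flux surfaces exist, that particles remain in the device, and that self-consistent equilibria exist at small gyroradius. An introduction to the subject is given in \cite{IPW}.

Non-symmetric flux surfaces and fluid equilibria have recently been constructed \cite{GLT,La,S,EPP}. The furthest step on the kinetic side is \cite{BSDF}, which provides non-symmetric equilibria with guiding-centre distribution functions and finds closed drift contours numerically. As its authors point out, these are not solutions of the Vlasov equation at finite gyroradius.

For the exact equations of motion two questions have remained open. Can a bounded field without symmetry confine forever all the particles that start in a given region below a given energy? Can a field without symmetry be generated self-consistently by a smooth stationary distribution of confined particles, with a pressure gradient across nested flux surfaces? With an ignorable coordinate, a conserved canonical momentum provides both. Without one there are three degrees of freedom, so invariant tori do not divide an energy level, and the known estimates hold for long but finite times \cite{BS,BG}.

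We answer both questions affirmatively. Theorem~\ref{thm:tube} gives perpetual confinement by analytic fields in solid tori of every knot type in $\R^3$. Theorem~\ref{thm:VM} gives smooth solutions of the stationary Vlasov--Maxwell system, Newtonian or relativistic, in a periodic cylinder, a setting included in the formulation of Grad's conjecture in \cite{CDG}. None of these fields has a continuous symmetry, even on a small open set.

The method comes from Burby, Kallinikos and MacKay \cite{BKM}. They required a vector field $u$ to be a symmetry of guiding-centre motion for all values of the velocity variables, and split this requirement into conditions on Lie derivatives along $u$. Those conditions constrain only part of $L_ug$, where $g$ is the metric, so they leave room for $u$ not to be a Killing field. We carry out the same splitting for the exact motion. Conservation of the momentum associated with $u$ forces $L_ug=0$, but there is room again if one asks only that its sign be conserved, or if one adds a quadratic term to it.

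The results have two limitations. The fields in $\R^3$ are prescribed, and carry current in the confining layer. The self-consistent solutions are periodic rather than embedded in $\R^3$, and satisfy Amp\`ere's law in a given flux tube but need an applied current outside it, as fixed-boundary fluid equilibria do.

All functions and fields below are smooth unless stated otherwise.

\section{Charged-particle motion}

Let $B$ be a steady field with $\div B=0$ on an open subset of Euclidean $\R^3$. We write $g$ for the metric, $\Omega$ for the volume form and $\beta=i_B\Omega$, so $d\beta=0$ and $i_u\beta=(B\times u)^\flat$.

A particle of mass $m$, charge $e\neq0$ and momentum $p$ moves according to
\begin{equation}
\dot x=v=p/M,\qquad \dot p=e\,v\times B .
\end{equation}
Here $M=m$ in the Newtonian case and $M=(m^2+|p|^2)^{1/2}$ in the relativistic case. In both, $|p|$ and $M$ are constant along orbits. In terms of $q=p/e$ and the time $\tau=et/M$, every species obeys the same equations
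\begin{equation}
\frac{dx}{d\tau}=q,\qquad \frac{dq}{d\tau}=q\times B .
\label{eq:motion}
\end{equation}
The constant $|q|$ is called the {\em rigidity}. The gyroradius is at most $|q|/|B|$. Differentiation along (\ref{eq:motion}) is the operator
\begin{equation}
V=q\cdot\nabla_x+(q\times B)\cdot\nabla_q .
\label{eq:V}
\end{equation}

For a vector field $u$ and a function $\psi$ of position, consider the momentum
\begin{equation}
w=u\cdot q+\psi .
\end{equation}
Since $(\nabla_qu)\cdot q=\frac12(L_ug)(q,q)$, we have
\begin{equation}
Vw=\tfrac12(L_ug)(q,q)+q\cdot(B\times u+\nabla\psi).
\label{eq:Vw}
\end{equation}
So $w$ is conserved iff $L_ug=0$ and $u\times B=\nabla\psi$. In that case $\psi$ changes along an orbit by at most $2|q|\sup|u|$. This is the classical confinement theorem for symmetric fields \cite{JJB,IPW}.

One can break the symmetry of a tokamak in its core and keep it in an outer shell, which still confines. The next definition excludes such examples.

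\begin{defn}
A field $B$ has {\em no continuous symmetry} if no non-zero Killing field $X$ of $\R^3$ satisfies $L_XB=0$ on a non-empty open set.
\end{defn}

For an analytic field on a connected domain, $L_XB=0$ on an open set implies $L_XB=0$ on the whole domain.

\section{Barriers}

Confinement does not require every level set of $w$ to be invariant. One is enough.

\begin{defn}
A {\em barrier} for $B$ on an open set $U$ is a pair $(u,\psi)$ on $U$, with $|u|=1$, such that $Vw=0$ at every point of $U\times\R^3$ where $w=0$.
\end{defn}

For a unit vector field $u$, let $\kappa=\nabla_uu$ be the curvature vector of its lines, and let $h=g-u^\flat\otimes u^\flat$ be the metric transverse to them. Note that $\kappa\cdot u=0$ and $L_uu^\flat=\kappa^\flat$.

\begin{thm}
\label{thm:barrier}
A pair $(u,\psi)$ with $|u|=1$ is a barrier for $B$ iff
\begin{align}
L_uh&=0, \label{eq:b1}\\
L_u\psi&=0, \label{eq:b2}\\
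i_u\big(\beta-d(\psi u^\flat)\big)&=0. \label{eq:b3}
\end{align}
In that case $Vw=(\kappa\cdot q)\,w$.
\end{thm}

\begin{proof}
From the definition of $h$,
\begin{equation}
L_ug=L_uh+\kappa^\flat\otimes u^\flat+u^\flat\otimes\kappa^\flat .
\label{eq:Lug}
\end{equation}
Insert this in (\ref{eq:Vw}) and use $u\cdot q=w-\psi$ to get
\begin{equation}
Vw=(\kappa\cdot q)\,w+\tfrac12(L_uh)(q,q)+q\cdot Y,\qquad Y=B\times u+\nabla\psi-\psi\kappa .
\label{eq:Vw2}
\end{equation}
We have $u\cdot Y=L_u\psi$. Also $i_uL_uh=0$, because $i_uh=0$.

Over a given point, the solutions of $w=0$ are $q=q_\perp-\psi u$ with $q_\perp$ any vector perpendicular to $u$. So $(u,\psi)$ is a barrier iff
\begin{equation}
\tfrac12(L_uh)(q_\perp,q_\perp)+q_\perp\cdot Y-\psi L_u\psi=0
\end{equation}
for all $q_\perp$. Separating the three degrees in $q_\perp$, this says that $L_uh=0$, that $Y$ is parallel to $u$, and that $\psi L_u\psi=0$. The last condition gives $L_u\psi=0$ where $\psi\ne0$. The same holds trivially in the interior of $\{\psi=0\}$, hence everywhere by continuity. Thus $(u,\psi)$ is a barrier iff $L_uh=0$, $L_u\psi=0$ and $Y=0$.

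When $L_u\psi=0$, Cartan's formula gives $i_ud(\psi u^\flat)=\psi\kappa^\flat-d\psi$, so the left side of (\ref{eq:b3}) is $Y^\flat$. This proves the equivalence, and (\ref{eq:Vw2}) gives the formula for $Vw$.
\end{proof}

In vector calculus, the three conditions read
\begin{equation}
(\nabla_Xu)\cdot X=0\ \text{ for all }X\perp u,\qquad u\cdot\nabla\psi=0,\qquad u\times B=\nabla\psi-\psi\kappa .
\end{equation}
They do not require $B$ to be invariant under the flow of $u$.

\begin{thm}
\label{thm:cross}
If $(u,\psi)$ is a barrier on $U$, then no arc of an orbit in $U$ with rigidity at most $\varrho$ joins a point where $\psi>\varrho$ to a point where $\psi<-\varrho$.
\end{thm}

\begin{proof}
Along the arc $w$ satisfies the linear homogeneous equation $dw/d\tau=(\kappa\cdot q)w$, so its sign is constant. But $|w-\psi|\le\varrho$, so $w$ would be positive at one end and negative at the other.
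\end{proof}

\section{Rigid congruences}

Condition (\ref{eq:b1}) says that neighbouring $u$-lines keep their distance. The classification of such fields is the Euclidean form of the Herglotz--Noether theorem \cite{GG}. We include a proof, because it shows where a barrier without symmetry must be sought.

\begin{thm}
\label{thm:dichotomy}
Let $(u,\psi)$ be a barrier for $B$, and let $\nu=u\cdot\curl u$.
\begin{enumerate}
\item Where $\nu\neq0$, the vector field $|\nu|^{-1/2}u$ is a Killing field preserving $B$.
\item On an open set where $\nu=0$, $u$ is the unit normal to a family of planes.
\end{enumerate}
\end{thm}

\begin{proof}
By (\ref{eq:b1}), $\nabla u$ is antisymmetric on the plane perpendicular to $u$. So for every vector $X$,
\begin{equation}
\nabla_Xu=\tfrac12\nu\,u\times X+(u\cdot X)\kappa .
\label{eq:gradu}
\end{equation}
In particular $\div u=0$ and $\curl u=\nu u+u\times\kappa$.

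(2) If $\nu=0$ then $u$ is normal to a foliation. By (\ref{eq:gradu}) it is constant on each leaf, so the leaves are planar.

(1) By (\ref{eq:b1}), $h$ descends to the local space of $u$-lines, and the projection is a Riemannian submersion. O'Neill's formula \cite{ON} gives $\frac34\nu^2$ for the Gauss curvature of the quotient. Hence $L_u\nu=0$.

Next, substitute (\ref{eq:gradu}) in the identity $\partial_j\partial_iu_j=\partial_i\div u=0$ to obtain
\begin{equation}
\tfrac12\curl(\nu u)+\nabla_\kappa u+(\div\kappa)u=0 .
\end{equation}
Its component perpendicular to $u$ is $\frac12u\times(2\nu\kappa-\nabla\nu)=0$. Therefore $\nabla\nu=2\nu\kappa$. For $Z=|\nu|^{-1/2}u$, equation (\ref{eq:Lug}) then gives $L_Zg=|\nu|^{-1/2}L_uh=0$.

Being Killing, $Z$ preserves $u^\flat=Z^\flat/|Z|$, and it preserves $\psi$ by (\ref{eq:b2}). It preserves the closed form $\beta-d(\psi u^\flat)$ by (\ref{eq:b3}). So it preserves $\beta$, and hence $B$.
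\end{proof}

\section{Confinement in a tube}

We realise the second case of Theorem~\ref{thm:dichotomy} with the normal planes of a closed curve.

Let $\gamma$ be an embedded closed curve with arclength $s$, unit tangent $T=\gamma'$ and curvature vector $k=\gamma''$. Choose $R>0$ so that the normal discs of radius $R$ are disjoint and $R|k|\le\frac12$. Each point of the open tube they fill can be written uniquely as
\begin{equation}
x=\gamma(s)+\xi,\qquad \xi\cdot T(s)=0,\qquad r=|\xi|<R .
\end{equation}
Define
\begin{equation}
u(x)=T(s),\qquad N=1-k(s)\cdot\xi\ge\tfrac12 .
\end{equation}
Differentiating $(x-\gamma(s))\cdot T(s)=0$ and $r^2=|x-\gamma(s)|^2$, we find $\nabla s=u/N$ and $\nabla r^2=2\xi$. Thus
\begin{equation}
\nabla_Xu=(u\cdot X)\,\kappa,\qquad \kappa=k/N,\qquad \div u=0,\qquad \curl u=u\times\kappa .
\label{eq:fermi}
\end{equation}
For a function $\psi$ of $r^2$ and a constant $B_t$, let
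\begin{equation}
B=B_tu+\curl(\psi u)=B_tu+(\nabla\psi-\psi\kappa)\times u .
\label{eq:Btube}
\end{equation}

\begin{thm}
\label{thm:isbarrier}
The field (\ref{eq:Btube}) is divergence-free, and $(u,\psi)$ is a barrier for it.
\end{thm}

\begin{proof}
The first claim follows from $\div u=0$. Condition (\ref{eq:b1}) holds because $\nabla_Xu=0$ for $X\perp u$. Condition (\ref{eq:b2}) holds because $u\cdot\xi=0$. Condition (\ref{eq:b3}) holds because $\beta-d(\psi u^\flat)=B_t\,i_u\Omega$.
\end{proof}

We can now answer the first question of the introduction.

\begin{thm}
\label{thm:tube}
Let $\gamma$ be analytic and not a circle. For $0<a<R$, $\lambda>0$ and $B_t>0$, let $B$ be given by (\ref{eq:Btube}) with $\psi=\frac12\lambda(a^2-r^2)$. Then:
\begin{enumerate}
\item $B$ is analytic, bounded and nowhere zero in the tube, and is tangent to the torus $r=a$;
\item if $a^2+2\varrho/\lambda<R^2$, then every orbit of rigidity at most $\varrho$ that starts in $r^2<a^2-2\varrho/\lambda$ exists for all positive and negative time and remains in $r^2\le a^2+2\varrho/\lambda$;
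\item $B$ has no continuous symmetry.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The functions $s$ and $\xi$ are analytic by the inverse function theorem. Since $\nabla\psi=-\lambda\xi$ and $\kappa$ are both perpendicular to $u$,
\begin{equation}
|B|^2=B_t^2+\lambda^2\left|\xi+\frac{a^2-r^2}{2N}\,k\right|^2 ,
\label{eq:modB}
\end{equation}
which is bounded and positive. On $r=a$ we have $B=B_tu-\lambda\xi\times u$, which is perpendicular to $\xi$.

(2) The orbit starts where $\psi>\varrho$. By Theorems~\ref{thm:cross} and \ref{thm:isbarrier} it cannot reach $\psi<-\varrho$. So it stays in the stated compact subset of the tube, and therefore exists for all time.

(3) We first find the set $\Gamma$ where $|B|=B_t$. By (\ref{eq:modB}) it is given by $2N\xi+(a^2-r^2)k=0$. If $k=0$, this says $\xi=0$. Otherwise it says $\xi=-\eta k$, where
\begin{equation}
3|k|^2\eta^2+2\eta-a^2=0 .
\end{equation}
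The negative root has $r\ge2/(3|k|)>R$, so it lies outside the tube. The positive root has $r\le a^2|k|/2<a$. So $\Gamma$ is the embedded closed curve
\begin{equation}
\Gamma(s)=\gamma(s)-\frac{a^2k(s)}{1+\sqrt{1+3a^2|k(s)|^2}},
\end{equation}
and $B=B_tT(s)$ at $\Gamma(s)$.

Suppose a non-zero Killing field preserves $B$ on an open set, hence on the tube. Its flow preserves $|B|$, so it preserves the compact set $\Gamma$. Translations and screw motions have no bounded orbits, so the flow is the group of rotations about some axis. The closed curve $\Gamma$ is not contained in the axis, so it contains a circular orbit and is equal to it.

Let $O$ be a point of the axis and $n$ its direction. The functions $B\cdot n$ and $B\cdot(x-O)$ are invariant under the rotations, so they are constant on $\Gamma$. Since $\Gamma-\gamma$ is perpendicular to $T$, it follows that $T\cdot n$ and $T\cdot(\gamma-O)$ are constant. These are the derivatives of the periodic functions $\gamma\cdot n$ and $\frac12|\gamma-O|^2$, so they vanish. Thus $\gamma$ lies in a plane and in a sphere, and is a circle, contrary to hypothesis.
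\end{proof}

Every knot type has a representative to which the theorem applies. Any given rigidity is covered by taking $\lambda$ large. The poloidal field on $r=a$ is $\lambda a$, so in terms of the poloidal gyroradius $\rho=\varrho/(\lambda a)$ the confining layer is $|r^2-a^2|\le2a\rho$. Its half-width is about $\rho$, as for a tokamak. There is no condition on pitch angle or gyrophase, and no exceptional set of orbits.

\begin{rem}\normalfont
\label{rem:osc}
Other choices of $\psi$ localise orbits further. Take $\psi=\Lambda\cos(j\pi r^2/R^2)$, with $\Lambda>\varrho$ and $j$ a large integer. By Theorem~\ref{thm:cross}, $r^2$ varies by less than $2R^2/j$ along any arc in the tube of rigidity at most $\varrho$, wherever it starts. If instead $\psi$ is unbounded above and below as $r\to R$, then every orbit of every energy stays in a compact subset of the tube.
\end{rem}

In the smooth category the field in the core is arbitrary. For example, it can be a vacuum field or a magnetohydrostatic equilibrium.

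\begin{thm}
Let $0<r_0<r_1<R$ and $\varrho>0$, and let $B_0$ be divergence-free on a neighbourhood of $\{r\le r_0\}$. There is a compactly supported divergence-free field on $\R^3$, equal to $B_0$ on $\{r\le r_0\}$, for which every orbit of rigidity at most $\varrho$ starting in $\{r\le r_0\}$ stays in $\{r<r_1\}$ for all time.
\end{thm}

\begin{proof}
A solid torus has trivial second cohomology, so $B_0=\curl A_0$ near $\{r\le r_0\}$. Choose $r_0<r_2<r_3<r_1$, and choose $\psi$ with $\psi>\varrho$ at $r=r_2$ and $\psi<-\varrho$ at $r=r_3$. Let $A$ be compactly supported, equal to $A_0$ near $\{r\le r_0\}$, and equal to $\psi u$ near the shell $r_2\le r\le r_3$. By Theorems~\ref{thm:cross} and \ref{thm:isbarrier}, no orbit of $\curl A$ with rigidity at most $\varrho$ crosses the shell.
\end{proof}

\section{Quadratic integrals}

A barrier yields stationary solutions of the Vlasov equation that jump across $w=0$. For smooth ones we need a first integral, meaning a function $F$ with $VF=0$. The same splitting shows what this requires of $B$.

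\begin{thm}
\label{thm:quad}
Let $B$ be nowhere zero, and let $F=\psi+u\cdot q+\frac12K(q,q)+O(|q|^3)$ be a first integral near $q=0$, with $K$ a symmetric tensor field. Then
\begin{align}
u\times B&=\nabla\psi, \label{eq:q1}\\
\tfrac12(L_ug)(q,q)&=-K(q,q\times B)\quad\text{for all }q, \label{eq:q2}
\end{align}
and consequently
\begin{equation}
L_u\Omega=0,\qquad L_u\beta=0,\qquad L_u|B|=0 .
\label{eq:weakqs}
\end{equation}
Conversely, if (\ref{eq:q1})--(\ref{eq:q2}) hold with $K$ constant, then $\psi+u\cdot q+\frac12K(q,q)$ is a first integral.
\end{thm}

\begin{proof}
The first term of (\ref{eq:V}) raises the degree in $q$ by one and the second preserves it. So, by (\ref{eq:Vw}), equations (\ref{eq:q1}) and (\ref{eq:q2}) are the terms of degrees one and two in $VF=0$. For a quadratic $F$ the only other term is $\frac12(\nabla_qK)(q,q)$, which vanishes if $K$ is constant.

The right side of (\ref{eq:q2}) is traceless, since it comes from the product of a symmetric and an antisymmetric matrix. So $\div u=0$. From (\ref{eq:q1}), $i_u\beta=-d\psi$, so $L_u\beta=0$. Together these give $[u,B]=0$. Hence $L_u|B|^2=(L_ug)(B,B)$, which is zero by (\ref{eq:q2}) with $q=B$.
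\end{proof}

Conditions (\ref{eq:weakqs}) are known as weak quasi-symmetry \cite{RHB}. Equation (\ref{eq:q2}) shows that a non-zero $L_ug$ can be compensated by the rotation of $K$ about $B$. We now exhibit a field for which this happens in two independent ways.

Fix constants
\begin{equation}
\alpha_1\neq0,\qquad 0<\alpha_2<1/\sqrt2 .
\end{equation}
In Cartesian coordinates $(x_1,x_2,x_3)$, write $\theta_j=\sqrt2\,x_j$ for $j=1,2$. For the rest of the paper let
\begin{equation}
B=\begin{pmatrix}\cosh x_3-\sqrt2\,\alpha_2\cos\theta_2\\ \sinh x_3+\sqrt2\,\alpha_1\cos\theta_1\\ \alpha_1\sin\theta_1-\alpha_2\sin\theta_2\end{pmatrix},
\qquad
u=\begin{pmatrix}\cosh x_3\\ -\sinh x_3\\ \alpha_1\sin\theta_1+\alpha_2\sin\theta_2\end{pmatrix},
\label{eq:B}
\end{equation}
and let $\psi=\frac12|B|^2$ and $D=\operatorname{diag}(1,-1,0)$. Both fields have period $\ell=\sqrt2\,\pi$ in $x_1$ and in $x_2$, and $B_1>0$ everywhere.

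\begin{thm}
\label{thm:integrals}
The field (\ref{eq:B}) is divergence-free, has no continuous symmetry, and satisfies
\begin{equation}
\curl B=DB-2u,\qquad u\times B=\nabla\psi .
\label{eq:curlB}
\end{equation}
The motion in it has the first integrals
\begin{equation}
F=\psi+u\cdot q-\tfrac12q_3^2,\qquad G=B\cdot q+\tfrac12\,q\cdot Dq .
\label{eq:FG}
\end{equation}
\end{thm}

\begin{proof}
Neither $B_i$ nor $u_i$ depends on $x_i$, so $\div B=0$. Differentiation gives
\begin{equation}
\curl B=\big(-\cosh x_3-\sqrt2\,\alpha_2\cos\theta_2,\ \sinh x_3-\sqrt2\,\alpha_1\cos\theta_1,\ -2u_3\big)=DB-2u .
\end{equation}
It also gives the matrices $(\partial_iB_j+\partial_jB_i)$ and $(\partial_iu_j+\partial_ju_i)$ as
\begin{equation}
L_Bg=\begin{pmatrix}0&-2B_3&B_2\\-2B_3&0&B_1\\B_2&B_1&0\end{pmatrix},\qquad
L_ug=\begin{pmatrix}0&0&B_2\\0&0&-B_1\\B_2&-B_1&0\end{pmatrix}.
\label{eq:strains}
\end{equation}
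Any vector field satisfies $(L_Bg)B=\nabla|B|^2+(\curl B)\times B$. Here
\begin{equation}
(L_Bg)B=(-B_2B_3,\,-B_1B_3,\,2B_1B_2)=DB\times B .
\end{equation}
So $2\nabla\psi=(DB-\curl B)\times B=2u\times B$, which completes (\ref{eq:curlB}).

From (\ref{eq:strains}) we read off
\begin{equation}
\tfrac12(L_ug)(q,q)=q_3\,(q\times B)_3,\qquad \tfrac12(L_Bg)(q,q)=-Dq\cdot(q\times B).
\end{equation}
Thus (\ref{eq:q1})--(\ref{eq:q2}) hold for the triple $(\psi,u,\operatorname{diag}(0,0,-1))$, and also for the triple $(0,B,D)$. By Theorem~\ref{thm:quad}, $F$ and $G$ are first integrals.

It remains to exclude symmetries. Suppose a constant vector $X$ satisfies $X\cdot\nabla B=0$. The third component gives $X_1\alpha_1\cos\theta_1=X_2\alpha_2\cos\theta_2$, so $X_1=X_2=0$. The second then gives $X_3=0$. Now suppose a Killing field $X=X_0+\omega\times x$ preserves $B$ on an open set, hence everywhere. Its translates by the periods also preserve $B$. Subtracting $X$ from them, we see that $\omega\times(1,0,0)$ and $\omega\times(0,1,0)$ are constant symmetries, so they vanish. Hence $\omega=0$, and then $X_0=0$.
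\end{proof}

\section{Flux surfaces}

By (\ref{eq:curlB}), $B$ is tangent to the level sets of $\psi$. We show that they include a family of nested tori in the flat manifold $Q=(\R/\ell\Z)\times\R^2$, where only $x_1$ is made periodic.

\begin{thm}
\label{thm:flux}
There are constants $\psi_0<\psi_*$ and a closed field line in $Q$, on which $\psi=\psi_0$, with the following property. For $\psi_0<c<\psi_*$, the component $Q_c$ of $\{\psi<c\}$ containing this line is a solid torus with compact closure. Away from the line, $d\psi\neq0$ in $Q_c$ and the level sets of $\psi$ are nested tori. If $|\alpha_1|$ is small, their rotational transform is not constant for $\psi_0<\psi<\psi_*$.
\end{thm}

\begin{proof}
First restrict $\psi$ to the plane $\Pi=\{\theta_1=\pi/2\}$ in $\R^3$, where
\begin{equation}
2\psi=(\cosh x_3-\sqrt2\,\alpha_2\cos\theta_2)^2+\sinh^2x_3+(\alpha_1-\alpha_2\sin\theta_2)^2 .
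\end{equation}
Its derivative in $x_3$ is
\begin{equation}
\partial_3\psi=\sinh x_3\,(2\cosh x_3-\sqrt2\,\alpha_2\cos\theta_2),
\end{equation}
and the second factor is positive. So $\psi$ increases with $|x_3|$, and all its critical points are on $x_3=0$. On that line,
\begin{equation}
\partial\psi/\partial\theta_2=\alpha_2\cos\theta_2\,\big(\sqrt2\tan\theta_2-\alpha_2\sin\theta_2-\alpha_1\big),
\end{equation}
extended by continuity to $\cos\theta_2=0$, where it is non-zero. On each of the intervals $(-\pi/2,\pi/2)$ and $(\pi/2,3\pi/2)$, the bracket increases from $-\infty$ to $\infty$ with positive derivative. So $\psi|_\Pi$ has exactly two critical points per period in $x_2$. They are a non-degenerate minimum $P$ in the first interval and a saddle in the second. Call their values $\psi_0<\psi_*$.

We have $\psi\ge\psi_*$ on the lines of constant $x_2$ through the saddles, and $\psi\to\infty$ as $|x_3|\to\infty$. Hence for $\psi_0<c<\psi_*$ the component of $\Pi\cap\{\psi<c\}$ containing $P$ is bounded and contains no other critical point. It is therefore a disc, foliated by closed level curves around $P$.

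The ratios $B_2/B_1$ and $B_3/B_1$ are bounded. So following the field lines defines diffeomorphisms from $\Pi$ to every plane of constant $x_1$, and they preserve $\psi$. After one period in $x_1$, the minimum $P$ must return to a minimum, that is, to $P$ displaced by $j\ell$ in $x_2$ for some integer $j$. The construction is valid for all real $\alpha_1$ and depends continuously on it. For $\alpha_1=0$ the line through $P$ is the $x_1$-axis, so $j=0$ for all $\alpha_1$. Thus the line through $P$ closes in $Q$, and each level curve around $P$ returns to itself. This gives the solid tori and their foliation.

For $\alpha_1=0$ the field-line equations for $(x_2,x_3)$ are autonomous in $x_1$, and the level curves are periodic orbits. The rotational transform is, up to sign, $\ell$ divided by their period. It is non-zero, but tends to zero as $c\to\psi_*$, because the curves approach the saddle equilibrium. So it takes different values on two of the tori. By continuity of the rotation number, this persists for small $|\alpha_1|$.
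\end{proof}

The integral $F$ ties particles to every one of these surfaces. For $\psi_0<c_1<\psi_*$, let
\begin{equation}
\varepsilon(\varrho)=\varrho\,\sup_{Q_{c_1}}|u|+\tfrac12\varrho^2 .
\end{equation}
Then
\begin{equation}
|F-\psi|\le\varepsilon(\varrho)\quad\text{for }x\in Q_{c_1},\ |q|\le\varrho .
\label{eq:Fpsi}
\end{equation}
So an orbit of rigidity at most $\varrho$ that starts in $Q_{c_1}$ with $\psi<c_1-2\varepsilon(\varrho)$ never leaves $Q_{c_1}$, and $\psi$ changes along it by at most $2\varepsilon(\varrho)$.

\section{Vlasov--Maxwell equilibrium}

Consider two species with charges $e_+>0>e_-$ and arbitrary masses $m_\pm>0$. With zero electric field, and in units where the vacuum permeability is one, the stationary Vlasov--Maxwell system for their distribution functions $f_\pm(x,p)\ge0$ consists of $\div B=0$ and
\begin{align}
v\cdot\nabla_xf_\pm+e_\pm(v\times B)\cdot\nabla_pf_\pm&=0, \label{eq:vlasov}\\
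\sum_\pm e_\pm\int f_\pm\,dp&=0, \label{eq:gauss}\\
\sum_\pm e_\pm\int vf_\pm\,dp&=\curl B . \label{eq:ampere}
\end{align}
Here $v=p/M_\pm$ for the species concerned. The pressure tensor is $\mathsf P=\sum_\pm\int p\otimes v\,f_\pm\,dp$.

The following theorem answers the second question of the introduction.

\begin{thm}
\label{thm:VM}
Let $B$ be the field (\ref{eq:B}), let $\psi_0<c_0<c_1<\psi_*$, and let $\varrho_0>0$. In both the Newtonian and the relativistic case there are smooth functions $f_\pm\ge0$ on $Q\times\R^3$ such that:
\begin{enumerate}
\item $f_\pm$ has compact support in $Q_{c_1}\times\{|p|<|e_\pm|\varrho_0\}$;
\item equations (\ref{eq:vlasov}) and (\ref{eq:gauss}) hold everywhere, and (\ref{eq:ampere}) holds in $Q_{c_0}$;
\item in $Q_{c_0}$, $\mathsf P=\mathsf P_0+B\otimes B-\psi I$ with $\mathsf P_0$ a constant matrix.
\end{enumerate}
In particular, the mean pressure $\frac13\tr\mathsf P$ is a constant minus $\psi/3$ in $Q_{c_0}$. It decreases outwards, and its level sets are the nested flux surfaces.
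\end{thm}

\begin{proof}
We look for both distributions in terms of one function $f(x,q)$, by setting
\begin{equation}
f_\pm(x,p)=|e_\pm|^{-4}f(x,p/e_\pm).
\label{eq:species}
\end{equation}
Then (\ref{eq:vlasov}) is equivalent to $Vf=0$. The two charge densities are $\pm\int f\,dq$, so (\ref{eq:gauss}) holds. The current and pressure become
\begin{equation}
J=\int W\,q\,f\,dq,\qquad \mathsf P=\int W\,q\otimes q\,f\,dq,\qquad W=\sum_\pm\frac{|e_\pm|}{M_\pm},
\end{equation}
where $W$ is a positive function of $|q|$.

Choose $0<\varrho<\varrho_0$ so small that $\varepsilon=\varepsilon(\varrho)$ satisfies $3\varepsilon<c_1-c_0$. Let $\chi\ge0$ be a smooth function equal to $1$ on $(-\infty,c_0+\varepsilon]$ and to $0$ on $[c_1-2\varepsilon,\infty)$. Let $\phi_1,\phi_2\ge0$ be smooth functions of $|q|$, supported in $0<|q|<\varrho$ and scaled so that
\begin{equation}
\int W|q|^2\phi_1\,dq=6,\qquad \int W|q|^4\phi_2\,dq=\frac{15}2 .
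\label{eq:norm}
\end{equation}
Define
\begin{equation}
f=\chi(F)\,\big[(c_1-F)\,\phi_1+G^2\phi_2\big]
\label{eq:f}
\end{equation}
for $x\in Q_{c_1}$, and $f=0$ elsewhere.

Where $f\neq0$ we have $F<c_1-2\varepsilon$. So $f\ge0$, and by (\ref{eq:Fpsi}) its support lies in $\psi\le c_1-\varepsilon$. Hence $f$ is smooth and (1) holds. In $Q_{c_1}$ it is a function of the first integrals $|q|$, $F$ and $G$, so $Vf=0$ everywhere.

For $x\in Q_{c_0}$ and $|q|\le\varrho$, (\ref{eq:Fpsi}) gives $\chi(F)=1$. There, by (\ref{eq:FG}), the odd and even parts of $f$ in $q$ are
\begin{align}
f_{\rm odd}&=-(u\cdot q)\,\phi_1+(B\cdot q)(q\cdot Dq)\,\phi_2,\\
f_{\rm even}&=\big(c_1-\psi+\tfrac12q_3^2\big)\phi_1+\big((B\cdot q)^2+\tfrac14(q\cdot Dq)^2\big)\phi_2 .
\end{align}
Averages over a sphere of constant $|q|$ are given by
\begin{equation}
\langle q_iq_j\rangle=\tfrac13|q|^2\delta_{ij},\qquad
\langle q_iq_jq_kq_l\rangle=\tfrac1{15}|q|^4(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}).
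\end{equation}
Only $f_{\rm odd}$ contributes to the current. Using $\tr D=0$ and (\ref{eq:norm}),
\begin{equation}
J=-\tfrac13\,u\int W|q|^2\phi_1\,dq+\tfrac2{15}\,DB\int W|q|^4\phi_2\,dq=DB-2u .
\end{equation}
By (\ref{eq:curlB}) this is $\curl B$, which proves (2).

Only $f_{\rm even}$ contributes to the pressure. The term $-\psi\phi_1$ contributes $-2\psi I$, and the term $(B\cdot q)^2\phi_2$ contributes $\frac12|B|^2I+B\otimes B$. The other terms do not depend on $x$. Since $\frac12|B|^2=\psi$, this proves (3).
\end{proof}

The gyroradius, and the thickness of the edge layer $Q_{c_1}\setminus Q_{c_0}$, can be taken as small as we please. Every particle remains in $Q_{c_1}$ for all time, so none of the current is supplied by particles entering from a wall. By (\ref{eq:norm}), $\mathsf P_0=2c_1I+O(\varrho^2)$, so the ratio of plasma pressure to magnetic pressure stays bounded as the gyroradius tends to zero.

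\begin{rem}\normalfont
Without the cut-off, the solution can be made analytic. Take $\phi_1,\phi_2$ to be Gaussians normalised by (\ref{eq:norm}), and
\begin{equation}
f=(C+|q|^2-F)\,\phi_1+G^2\phi_2 .
\end{equation}
The odd part has the same form as before, so (\ref{eq:vlasov})--(\ref{eq:ampere}) hold at every point. Also $f>0$ wherever $\psi+\frac14|u|^2<C$. For large $C$ this includes any given slab $|x_3|\le Z$.
\end{rem}

\section{Relation to earlier treatments}

A quasi-symmetry in the sense of \cite{BKM} preserves $|B|$, $\beta$ and $B^\flat$, and for it $L_ug$ vanishes on $B$. For a barrier, $L_ug$ vanishes instead on pairs of vectors perpendicular to $u$. The field $u$ of (\ref{eq:B}) is a weak quasi-symmetry but not one in the sense of \cite{BKM}, because $(L_ug)B=(B_2B_3,-B_1B_3,0)$ is not zero. So our results concern the exact motion, and do not decide whether their quasi-symmetries must be Killing fields.

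A barrier is an invariant relation, of the kind found by Hess for the heavy top \cite{He}. The closest precedent that we know for Theorem~\ref{thm:tube} is in billiards, where the sign of the longitudinal velocity is preserved in a channel of constant width \cite{HP,BD}. Among magnetic confinement theorems, that of Martins \cite{Ma} needs no symmetry. It assumes, however, that the field becomes infinite at the wall, and concludes that the wall is not reached in finite time. Theorem~\ref{thm:tube} uses a bounded field and keeps orbits a fixed distance from the wall. For an example of the Arnol'd diffusion that a barrier has to block, see \cite{LP}.

Equations (\ref{eq:q1})--(\ref{eq:q2}) are the standard determining equations for a quadratic integral in a magnetic field \cite{MSW}. Systems whose integrals have constant $K$, with a scalar potential allowed, were studied in the plane in \cite{DGRW} and classified in three dimensions, in the quantum setting, by Zhalij \cite{Z}. The field (\ref{eq:B}) should be viewed as a member of that class with no scalar potential, and we claim no novelty for the existence of its integrals. What is added here is its family of flux surfaces, and the fact that its current can be carried by a non-negative function of those integrals.

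Matching a current with polynomials in the integrals times a Maxwellian is a familiar device in one dimension \cite{Ch}. The magnetically confined Vlasov--Maxwell equilibria known to us all have an ignorable coordinate; see \cite{W,Zh,HZ} and the references there. General domains were treated in \cite{Po}, but for weak solutions with particles injected at the boundary. The confined Vlasov--Poisson states of \cite{BGS} are also symmetric. For that model Theorem~\ref{thm:tube} gives bounded weak steady states in tubes of every knot type: use (\ref{eq:species}) with $f$ equal to the indicator function of $\{w>0,\ |q|<\varrho\}$, and zero electric field.

\section{Perspectives}

Can the two constructions be combined, to give a smooth non-symmetric Vlasov--Maxwell equilibrium with a pressure gradient in a solid torus of $\R^3$? If the distribution function at $q=0$ has non-zero gradient and the electric field vanishes, then Theorem~\ref{thm:quad} says that the field must be weakly quasi-symmetric. The field (\ref{eq:B}) suggests looking for integrals whose leading term is a non-constant Killing tensor.

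Can a vacuum field without symmetry confine forever? Theorem~\ref{thm:dichotomy} reduces the case of barriers linear in momentum to families of planes. Nonlinear invariant relations, and ones that hold only at a single energy such as that of fusion alpha particles, allow more freedom.

Finally, we have not addressed stability. Barriers should not be expected to survive general perturbations of the field, and it would be useful to estimate the flux through a slightly broken one. The equilibria of Theorem~\ref{thm:VM} approach the firehose threshold $p_\parallel-p_\perp=|B|^2$ as the gyroradius tends to zero, so it is natural to ask for examples away from it.

\end{document}
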